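# Stable $q\bar q$ solutions of the two-body Dirac equations from five 3D-reductions of the Bethe–Salpeter equation: exact existence conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the two-body Dirac equations that follow from the Salpeter (SAL), Gross (GR), Mandelzweig–Wallace (MW), Cooper–Jennings (CJ) and Maung–Norbury–Kahana (MNK) reductions. The interaction is a Coulomb term plus a confining potential with vector fraction $x$. We determine the essential spectrum exactly, for all quark masses, all $x\in[0,1]$ and every spin and parity. Isolated levels exist if and only if the version is SAL, or MW with $x\le1/2$, and the state has $J=0$ or unnatural parity. In every other case the spectrum fills the real axis. For GR at any $x$, MW at $x>1/2$, and CJ and MNK at $x\le1/2$, there is no normalizable solution at all above an explicit threshold. This corrects the numerical conclusion that stable solutions always exist at $x=1/2$. We also give a necessary and sufficient condition for an arbitrary diagonal confining potential to have a discrete spectrum at large masses.

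## 1. Introduction

To use the Bethe–Salpeter equation as a potential model of mesons, one must remove the relative energy from it. The five three-dimensional (3D) reductions named above are reviewed in Ref. [2]. Babutsidze, Kopaleishvili and Kurashvili [1] evaluated the factor in front of the kernel at zero momentum and threshold mass. This gave five local two-body Dirac equations, labelled SALD, GRD, MWD, CJD and MNKD. They solved these in an oscillator basis, for three quark pairs and seven values of $x$, and found stable solutions in every version over a range of $x$ that always includes $0.5$.

Stability of the nonlocal equations has been studied by several groups. Parramore, Jean and Piekarewicz [3] found the Salpeter equation stable only for $x\ge1/2$. Uzzo and Gross [4] stressed that stable levels must be separated from any continuum, and Lucha and Schöberl [5] proved discreteness for certain harmonic kernels.

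For the local equations, Silagadze and Khelashvili [6] obtained radial equations free of the Klein paradox for the SALD structure. Semay, Ceuleneer and Silvestre-Brac [7] discussed that paradox for general diagonal potentials. Duviryak [8] split the radial system into differential and algebraic parts and pointed out the singularities that arise on eliminating the latter. Jaronski [9] recently examined the vector–scalar mixture through the large-distance behaviour of pseudoscalar solutions. To our knowledge, the spectrum of the five equations of Ref. [1] has not been determined.

Below we determine it analytically. Section 2 gives the radial equations, in a form equivalent to that of Ref. [8]. Section 3 shows that a continuum can arise at a finite radius, at infinity or at the origin. Section 4 collects the results and compares them with the tables of Ref. [1].

The distinction between essential spectrum produced inside an interval and at its ends is known for matrix differential operators [10, 11]. We also use the standard localization method and Shnol's cut-off argument [12], and an energy functional of the kind used for one-body Dirac systems [13]. The estimates needed here are proved in full.

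## 2. The two-body Dirac equations and their radial form

In the centre-of-mass frame the equations of Ref. [1] read $H\Psi=M\Psi$, with $m_1,m_2>0$ and

$$
H=(\boldsymbol\alpha_1-\boldsymbol\alpha_2)\cdot\mathbf p+m_1\gamma_1^0+m_2\gamma_2^0+U,\qquad
U=\Pi_0\left\{V_{OG}+[x+(1-x)\gamma_1^0\gamma_2^0]V_C\right\}.\tag{1}
$$

Here $\Pi_0=\frac12(\gamma_1^0+\gamma_2^0)$ for SALD and $\Pi_0=\frac12(1+\gamma_1^0+\gamma_2^0-\gamma_1^0\gamma_2^0)$ for MWD. In the other three versions $\Pi_0=\frac12(1+\mu_1\gamma_1^0+\mu_2\gamma_2^0)$ with $\mu_1+\mu_2=1$. One has $\mu_1=1$ for GRD, $\mu_i\propto m_i$ for CJD and $\mu_i\propto m_i^2$ for MNKD.

Label the components $\psi_{\pm\pm}$ by the eigenvalues of $\gamma_1^0,\gamma_2^0$. Put $V_1=V_{OG}+V_C$ and $V_2=V_{OG}+(2x-1)V_C$. Then $U$ is diagonal:

$$
(U_{++},U_{+-},U_{-+},U_{--})=
\begin{cases}
(V_1,\,0,\,0,\,-V_1)&\text{SALD},\\
(V_1,\,V_2,\,V_2,\,-V_1)&\text{MWD},\\
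(V_1,\,\mu_1V_2,\,\mu_2V_2,\,0)&\text{GRD, CJD, MNKD}.
\end{cases}\tag{2}
$$

The reduction below holds for any diagonal central $U$. With $m=m_1+m_2$ and $\delta=m_1-m_2$, define

$$
a=M-m-U_{++},\quad b=M-\delta-U_{+-},\quad c=M+\delta-U_{-+},\quad d=M+m-U_{--},
$$

$$
A=\frac{a+d}4,\quad \tilde A=\frac{a-d}4,\quad \mathcal A=\frac{ad}{a+d},\qquad
B=\frac{b+c}4,\quad \tilde B=\frac{c-b}4,\quad \mathcal B=\frac{bc}{b+c}.\tag{3}
$$

Note that $\mathcal A=A-\tilde A^2/A$ and $\mathcal B=B-\tilde B^2/B$.

Let $g,f=\psi_{++}\pm\psi_{--}$ and $v,u=\psi_{-+}\pm\psi_{+-}$, and let $S,D=\frac12(\boldsymbol\sigma_1\pm\boldsymbol\sigma_2)\cdot\mathbf p$. The equation becomes

$$
Af+\tilde Ag=Su,\quad Ag+\tilde Af=Dv,\quad Bu+\tilde Bv=Sf,\quad Bv+\tilde Bu=Dg.\tag{4}
$$

Write a spin function as $(s,\mathbf t)=is|0\rangle+t_k\sigma_{1k}|0\rangle$, where $|0\rangle$ is the singlet. Then

$$
S(s,\mathbf t)=(0,\operatorname{curl}\mathbf t),\qquad D(s,\mathbf t)=(-\operatorname{div}\mathbf t,\nabla s).
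$$

Let $Y$ be a spherical harmonic of degree $J$. Put $L=\sqrt{J(J+1)}$, $\ell=L/r$, $\mathbf n=\mathbf r/r$, $\mathbf Z=r\nabla Y/L$ and $\mathbf X=\mathbf n\times\mathbf Z$. For unnatural parity $(-1)^{J+1}$ we set

$$
rg=(y_1Y,\hat y_2\mathbf X),\quad rf=(\hat y_1Y,y_2\mathbf X),\quad
rv=(0,z_1\mathbf nY-\hat z_2\mathbf Z),\quad ru=(0,\hat z_1\mathbf nY-z_2\mathbf Z).
$$

For natural parity $(-1)^J$ the pairs $(f,g)$ and $(u,v)$ are interchanged. Let $(P,\tilde P,\mathcal P;Q,\tilde Q,\mathcal Q)$ denote $(A,\tilde A,\mathcal A;B,\tilde B,\mathcal B)$ for unnatural parity, and the same list with $A\leftrightarrow B$ for natural parity.

The radial components of $F=\frac12(M-H)\Psi$ are then

$$
\begin{aligned}
F_1&=Py+\tilde P\hat y+z'+Ez/r+\ell\tau\hat z,&\qquad F_2&=P\hat y+\tilde Py,\\
F_3&=Qz+\tilde Q\hat z-y'+Ey/r,& F_4&=Q\hat z+\tilde Qz+\ell\tau y,
\end{aligned}\tag{5}
$$

where $y=(y_1,y_2)^T$, and similarly for the other functions, and

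$$
E=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad \tau=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
$$

For $J=0$ only the first components are present and $\ell=0$. A fixed spin and parity will be called a *channel*.

Where $PQ\ne0$, the hatted functions can be eliminated:

$$
\hat y=(F_2-\tilde Py)/P,\qquad \hat z=(F_4-\tilde Qz-\ell\tau y)/Q.\tag{6}
$$

There remains the system

$$
\begin{aligned}
z'+Cz+\mathcal Ry&=G_1\equiv F_1-(\tilde P/P)F_2-(\ell/Q)\tau F_4,\\
-y'+Cy+\mathcal Qz&=G_2\equiv F_3-(\tilde Q/Q)F_4,
\end{aligned}\tag{7}
$$

with

$$
C=E/r-\eta\tau,\qquad \eta=\ell\tilde Q/Q,\qquad \mathcal R=\mathcal P-\ell^2/Q,\qquad
\eta^2-\mathcal Q\mathcal R=\ell^2-\mathcal A\mathcal B.\tag{8}
$$

The operator $H$ is symmetric in the ordinary $L^2$ norm, which is proportional to

$$
\|\Psi\|^2=\int_0^\infty\left(|y|^2+|\hat y|^2+|z|^2+|\hat z|^2\right)dr .
$$

"Normalizable" refers to this norm, which is also the one underlying an oscillator expansion.

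By a test function we mean a smooth function with compact support in $(0,\infty)$. The coefficients of (5) are real, and for non-real $M$ the homogeneous system (7) has at most four independent solutions. Hence $H$, defined on test functions, has equal finite deficiency indices in each channel.

All self-adjoint extensions therefore have the same essential spectrum $\Sigma$. By Weyl's criterion [12], $M\in\Sigma$ if and only if there is a *singular sequence*: test functions of norm one that tend weakly to zero and have $\|F\|\to0$.

In line with Refs. [4, 5], a *stable solution* means an eigenfunction whose eigenvalue lies outside $\Sigma$. Such an eigenvalue is isolated and has finite multiplicity.

## 3. Procedure for locating the spectrum of the radial equations

We take $V_{OG}=-\kappa/r$ with $0<\kappa\le2$. We assume that $V_C$ is real-analytic on $[0,\infty)$, that $V_C'>0$ for $r>0$, and that at large $r$ it has a convergent expansion

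$$
V_C=r^n(c_0+c_1/r+\dots),\qquad c_0>0,
$$

with an integer $n\ge1$. This covers the linear and harmonic potentials. It also covers the potential of Ref. [1],

$$
V_C=\kappa\left[\frac{\mu_{12}\omega_0^2r^2}{2\sqrt{1+A_0m_1m_2r^2}}-V_0\right],\qquad \kappa=\tfrac43\alpha_S,\tag{9}
$$

for whose parameters $\kappa<0.6$.

Lemmas 1–3 hold for any real diagonal $U$ that is smooth on $(0,\infty)$ and meromorphic at $r=\infty$. Throughout, $M$ is real, and $\lesssim$ denotes an inequality up to a constant factor.

**Lemma 1.** *If $A$ or $B$ vanishes at some $r_0>0$, then $M\in\Sigma$.*

*Proof.* Let $\varphi=\zeta(r)e^{ikr}(1,0)^T$, where $\zeta$ is a normalized test function supported near $r_0$.

If $P(r_0)=0$, take $\hat y=\varphi$, $z=-\tilde P\varphi/(ik)$ and $y=\hat z=0$. By (5), $F_2=P\varphi$, and the other components of $F$ are $O(1/k)$.

If $Q(r_0)=0$, take $\hat z=\varphi$, $y=\tilde Q\varphi/(ik)$, $z=-\ell\tau\varphi/(ik)$ and $\hat y=0$. Now $F_4=Q\varphi+O(1/k)$, and the other components are $O(1/k)$.

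Shrinking the support to $r_0$, with $k$ growing fast enough, gives a singular sequence. ∎

We say that condition (N) holds at an end of the half-line if, near that end,

$$
|A|,|B|\gtrsim1,\qquad |\mathcal A|\gtrsim1+(\tilde A/A)^2,\qquad |\mathcal B|\gtrsim1+(\tilde B/B)^2.\tag{N}
$$

**Lemma 2.** *Let $AB\neq0$ for all $r>0$, and let (N) and $\mathcal A\mathcal B<0$ hold at infinity. Assume also one of the following at the origin:*

*(i) (N) holds, $\mathcal A\mathcal B<0$, and either $J=0$ or $\mathcal PQ<0$;*

*(ii) $U$ is continuous at $r=0$, and $AB\ne0$ there.*

*Then $M\notin\Sigma$.*

*Proof.* We first show that

$$
\|\Psi\|\lesssim\|F\|\tag{10}
$$

for test functions supported near either end.

At infinity $\ell^2/Q\to0$. In case (i), $\mathcal R$ has the sign of $\mathcal P$ and $|\mathcal R|=|\mathcal P|+\ell^2/|Q|$. In both situations, therefore,

$$
\mathcal Q\mathcal R<0,\qquad |\mathcal R|\gtrsim1+(\tilde P/P)^2+(\ell/Q)^2,\qquad |\mathcal Q|\gtrsim1+(\tilde Q/Q)^2.\tag{11}
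$$

Since $C$ is real and symmetric, (7) gives

$$
\int\left(\mathcal Q|z|^2-\mathcal R|y|^2\right)dr=\operatorname{Re}\int\left(z^\dagger G_2-y^\dagger G_1\right)dr .
$$

By (11), $|G_1|\lesssim|\mathcal R|^{1/2}|F|$ and $|G_2|\lesssim|\mathcal Q|^{1/2}|F|$. The Schwarz inequality then yields

$$
\int\left(|\mathcal Q||z|^2+|\mathcal R||y|^2\right)dr\lesssim\|F\|^2 .
$$

Together with (6) and (11), this proves (10).

In case (ii), regard $\Psi$ as a function on $\mathbb R^3$ supported in $r<\rho$. Let $H_0$ be $H$ with $U$ replaced by $U(0)$. We have $SD=DS=0$ and $S^2+D^2=p^2$, so (4) has a plane-wave solution only if $p^2=\mathcal A\mathcal B$. This product is bounded for masses near $M$.

Hence the Hermitian matrix $H_0(\mathbf p)-M$ has a uniformly bounded inverse for $p$ larger than some $p_0$. The part of $\Psi$ with $p\le p_0$ has norm $\lesssim(p_0\rho)^{3/2}\|\Psi\|$. Thus

$$
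\|\Psi\|\lesssim\|F\|+\Big[(p_0\rho)^{3/2}+\sup_{r<\rho}|U(r)-U(0)|\Big]\|\Psi\| ,
$$

and (10) follows for small $\rho$.

Suppose now that a singular sequence exists. By (5), $y'$ and $z'$ are bounded in $L^2$ on each compact interval. By compactness and weak convergence, $y$ and $z$ tend to zero in $L^2$ there. By (6), so do $\hat y$ and $\hat z$.

Cut off the parts of the sequence near the two ends with fixed smooth functions $\zeta$. This adds only the terms $\zeta'z$ and $-\zeta'y$ to $\zeta F$, and they tend to zero. By (10) both parts tend to zero, which contradicts $\|\Psi\|=1$. ∎

**Lemma 3.** *Let (N) and $\mathcal A\mathcal B>0$ hold at infinity. Then $M\in\Sigma$. If, in addition, all zeros of $A$ and $B$ are simple and $A'B'>0$ at any common zero, there is no nonzero normalizable solution of mass $M$.*

*Proof.* At large $r$ we have $\mathcal Q\mathcal R>0$. Put

$$
\theta=(\mathcal R/\mathcal Q)^{1/4},\quad k=\theta^2\mathcal Q,\quad \xi=\theta y,\quad \chi=z/\theta,\quad \Gamma=(C+\theta'/\theta)/k .
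$$

For $F=0$, system (7) becomes

$$
\xi'=k(\Gamma\xi+\chi),\qquad \chi'=-k(\xi+\Gamma\chi).
$$

By (N), $|k|\gtrsim1+|\tilde Q/Q|$, so $\Gamma=O(1/r)$. Both $\Gamma$ and $1/k$ are convergent power series in $r^{-1/2}$, so their derivatives are integrable. Direct differentiation gives

$$
\left(|\xi|^2+|\chi|^2+2\operatorname{Re}\chi^\dagger\Gamma\xi\right)'=2\operatorname{Re}\chi^\dagger\Gamma'\xi,\qquad
\left(\operatorname{Re}\xi^\dagger\chi\right)'=k\left(|\chi|^2-|\xi|^2\right).
$$

By the first identity and Gronwall's inequality, $|\xi|^2+|\chi|^2$ stays between two positive constants for every nonzero solution. Dividing the second identity by $k$ and integrating by parts gives $\int^R(|\chi|^2-|\xi|^2)\,dr=O(1)$. Therefore both $\int^R|\xi|^2dr$ and $\int^R|\chi|^2dr$ grow linearly in $R$.

At large $r$, either $\theta\le1$ throughout or $\theta\ge1$ throughout. So either $|y|\ge|\xi|$ or $|z|\ge|\chi|$. All coefficients grow at most like a power of $r$. For a fixed large $R_0$ and some $q$, we obtain, as $R\to\infty$,

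$$
R\lesssim N(R)\equiv\int_{R_0}^R|\Psi|^2dr\lesssim R^q.\tag{12}
$$

The upper bound implies $N(2R_j)\lesssim N(R_j)$ along some sequence $R_j\to\infty$. Cut the solution off smoothly on $[R_0,R_0+1]$ and on $[R_j,2R_j]$. The resulting functions satisfy

$$
\|F\|^2\lesssim1+N(2R_j)/R_j^2,\qquad \|\Psi\|^2\ge N(R_j)-O(1).
$$

After normalization they form a singular sequence, so $M\in\Sigma$.

Now let $\Psi\neq0$ be a normalizable solution. By (12) it vanishes at large $r$. The right end $r_0$ of its support must be a zero of $AB$, by uniqueness for (7). Near $r_0$ the vector $\Phi=(y,z)$ satisfies

$$
\Phi'=\left[\frac{\mathcal N}{r-r_0}+O(1)\right]\Phi,\qquad
\mathcal N=\lim_{r\to r_0}(r-r_0)\begin{pmatrix}-\eta\tau&\mathcal Q\\-\mathcal R&\eta\tau\end{pmatrix}.
$$

By (8), $\mathcal N^2=-\lim(r-r_0)^2\mathcal A\mathcal B$. This equals $-\tilde A^2\tilde B^2/(A'B')\le0$ at a common zero, and $0$ otherwise. So every eigenvalue of $\mathcal N$ has zero real part.

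We can therefore choose a scalar product in which the Hermitian part of $\mathcal N$ has norm below $1/4$. It follows that $|\Phi|\gtrsim|r-r_0|^{1/4}$ just to the left of $r_0$.

On the other hand, (5) shows that $\Phi'$ is square integrable across $r_0$. Hence $\Phi(r_0)=0$ and $|\Phi|\lesssim|r-r_0|^{1/2}$. This is a contradiction. ∎

The last source of continuum is the Coulomb term at the origin.

**Lemma 4.** *For SALD and MWD, $\Sigma=\mathbb R$ in every natural-parity channel with $J\ge1$, for every $x$.*

*Proof.* Since $\Sigma$ is closed, we may take $M\ne0$. Let $\epsilon=0$ for SALD and $\epsilon=1$ for MWD. As $r\to0$,

$$
Q=\frac M2,\quad \tilde Q=\frac{\kappa}{2r}+O(1),\quad
\mathcal Q=-\frac{\kappa^2}{2Mr^2}+O(r^{-1}),\quad \mathcal P=\frac{\epsilon\kappa}{2r}+O(1).
$$

The substitution $z=w-Cy/\mathcal Q$ turns (7) into

$$
G_2=\mathcal Qw-y',\qquad G_1=w'-\mathcal Wy+CG_2/\mathcal Q,\qquad
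\mathcal W=(C/\mathcal Q)'+C^2/\mathcal Q-\mathcal R .
$$

Using (8) and $E\tau+\tau E=\tau$, we find

$$
\mathcal W=\frac{\ell^2}{\mathcal Q}-\mathcal P+\frac Er\left(\frac1{\mathcal Q}\right)'
-\ell\tau\left(\frac{\tilde Q}{Q^2-\tilde Q^2}\right)'
=\frac{4L\tau-\epsilon\kappa^2}{2\kappa r}+O(1).\tag{13}
$$

Since $\kappa^2\le4<4L$, the matrix $\mathcal W^{-1}$ is analytic at $r=0$ and is $O(r)$.

Choose a unit vector $e$ with $\tau e=(\operatorname{sgn}M)e$, and define $\lambda>0$ by

$$
\lambda^2=\kappa\,(4L\operatorname{sgn}M-\epsilon\kappa^2)/M .
$$

Fix a nonzero test function $\zeta$ supported in $(1,2)$. For small $\rho$ put

$$
w=\zeta(r/\rho)\,e^{i\lambda/\sqrt r}\,e,\qquad y=\mathcal W^{-1}w'.
$$

Then $w'=O(\rho^{-3/2})$ and $w''=-\lambda^2w/(4r^3)+O(\rho^{-5/2})$. Consequently

$$
y=O(\rho^{-1/2}),\qquad y'=-\frac{\kappa^2}{2Mr^2}\,w+O(\rho^{-3/2}).
$$

The leading terms of $G_2$ cancel, so $h\equiv-G_2/\tilde Q=O(\rho^{-1/2})$.

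Define $\hat y$ and $\hat z$ by (6), with $F_2=0$ and $F_4=Qh$. Then (7) gives $F_3=0$ and $F_1=Th$, where

$$
T=\ell\tau-\frac{\tilde QC}{\mathcal Q}=\frac{\ell Q\tau-\tilde QE/r}{\mathcal Q}=O(1).
$$

The support has length at most $\rho$, so $\|F\|=O(1)$. At the same time,

$$
\hat z=h-\frac{\tilde Qw+Ty}{Q}=-\frac{\kappa}{Mr}\,w+O(\rho^{-1/2}),
$$

so $\|\Psi\|\gtrsim\rho^{-1/2}$. Normalizing and letting $\rho\to0$ gives a singular sequence. ∎

Physically, the product $\mathcal Q\mathcal W$ acts as an attractive $r^{-3}$ potential on one of the two coupled waves.

Finally, SALD and MWD need no boundary condition at either end. For two functions in the domain of the adjoint operator, the boundary form $y^\dagger z_*-z^\dagger y_*$ is integrable at infinity. Near the origin:

- for unnatural parity, $F_2\in L^2$ gives $y/r\in L^2$;
- for natural parity, $F_4\in L^2$ gives $(\kappa z+2L\tau y)/r\in L^2$.

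In both cases the form divided by $r$ is integrable near the origin. Its limits at both ends therefore vanish, and the self-adjoint extension is unique.

## 4. The results and discussion

Put $\Delta=|m_1-m_2|$. Let $M_x=\max\{0,\max_rV_2(r)\}$ for $x<1/2$, and $M_x=0$ for $x\ge1/2$.

**Theorem 1.** *Under the assumptions of Section 3, the following hold.*

*(a) The essential spectrum in each channel is given by the table.*

| Equation | Mixing parameter | $J=0$ or unnatural parity | Natural parity, $J\ge1$ |
|---|---|---|---|
| SALD | any $x$ | $[-\Delta,\Delta]$ | $\mathbb R$ |
| MWD | $x<1/2$ | $(-\infty,M_x]$ | $\mathbb R$ |
| MWD | $x=1/2$ | $(-\infty,\Delta]$ | $\mathbb R$ |
| MWD | $x>1/2$ | $\mathbb R$ | $\mathbb R$ |
| GRD, CJD, MNKD | any $x$ | $\mathbb R$ | $\mathbb R$ |

*(b) Where the entry is $\mathbb R$, there is no stable solution. In the other cases there are infinitely many, with masses tending to $+\infty$.*

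*(c) In the following cases no channel has a normalizable solution with $M>\max\{\Delta,M_x\}$: GRD with any $x$; MWD with $x>1/2$; CJD and MNKD with $x\le1/2$.*

*Proof.* (a) For GRD, CJD and MNKD we have $4A=2M-V_1$. Since $V_1$ takes every real value, Lemma 1 gives $\Sigma=\mathbb R$.

For SALD and MWD the last column is Lemma 4. For the remaining channels we use

$$
A=\frac M2,\quad \mathcal A=\frac{M^2-(m+V_1)^2}{2M},\quad
B=\frac{M-\epsilon V_2}2,\quad \mathcal B=\frac{(M-\epsilon V_2)^2-\delta^2}{2(M-\epsilon V_2)},\tag{14}
$$

together with $\tilde A=-(m+V_1)/2$ and $\tilde B=\delta/2$.

Lemma 1 gives $0\in\Sigma$. For $M\ne0$, the $A$-part of (N) holds at both ends, and there $\mathcal A$ has the sign of $-M$. For unnatural parity, the condition $\mathcal PQ<0$ of Lemma 2(i) reads $\mathcal AB<0$. We now go through the cases.

- *SALD.* If $|M|>\Delta$, both $B$ and $\mathcal B$ are constants with the sign of $M$, and Lemma 2(i) applies. If $0<|M|<\Delta$, then $\mathcal A\mathcal B>0$ at infinity, and Lemma 3 applies. The end points belong to $\Sigma$ because it is closed.
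- *MWD, $x<1/2$.* Here $V_2\to-\infty$ at both ends, so $\mathcal B\to+\infty$ and (N) holds. Lemma 1 covers $M\le\max V_2$, Lemma 3 covers $M<0$, and Lemma 2(i) covers $M>M_x$.
- *MWD, $x=1/2$.* Now $V_2=-\kappa/r$. Lemma 1 covers $M<0$, Lemma 3 covers $0<M<\Delta$, and Lemma 2(i) covers $M>\Delta$.
- *MWD, $x>1/2$.* The function $V_2$ takes every real value, so Lemma 1 applies to every $M$.

(b) Take $y=\zeta(r)e^{ikr}(1,0)^T$, $z=iy$ and $\hat y=\hat z=0$. Then (5) gives $\langle\Psi,F\rangle=-2k\|\zeta\|^2+O(1)$, so $H$ is unbounded above in every channel. If $\Sigma$ is bounded above, the spectrum beyond it is therefore an unbounded set of isolated eigenvalues.

(c) Let $M>\max\{\Delta,M_x\}$. In the listed cases, the limits of $\mathcal A$ and $\mathcal B$ as $r\to\infty$ are as follows.

| Case | $\lim\mathcal A$ | $\lim\mathcal B$ |
|---|---|---|
| GRD, $x\ne1/2$ | $M+m$ | $M+\delta$ |
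| GRD, CJD, MNKD, $x=1/2$ | $M+m$ | $(M^2-\delta^2)/2M$ |
| CJD, MNKD, $x<1/2$ | $M+m$ | $+\infty$ |
| MWD, $x>1/2$ | $-\infty$ | $-\infty$ |

In the first three rows $\tilde A/A$ and $\tilde B/B$ are bounded, and in the last row we use (14). In each case (N) holds and $\mathcal A\mathcal B>0$ at infinity.

We have $V_1'>0$ always, and $V_2'>0$ for $x\ge1/2$. For $x<1/2$, $B$ has no zero because $M>M_x$. Hence all zeros of $A$ and $B$ are simple, with negative slope, and Lemma 3 applies. ∎

The same lemmas settle the question for every diagonal spin structure. Let

$$
U_\alpha=\nu_\alpha V_C+U^0_\alpha,\qquad \alpha\in\{++,\,+-,\,-+,\,--\},
$$

with real constants $\nu_\alpha$ and $\nu_{++}>0$. Assume that the real functions $U^0_\alpha$ are smooth for $r>0$, continuous at $r=0$, and analytic and vanishing at $r=\infty$.

**Theorem 2.** *In any channel, $\Sigma$ is bounded above if and only if*

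$$
\nu_{--}\le-\nu_{++},\qquad \nu_{+-}\le0,\qquad \nu_{-+}\le0.\tag{15}
$$

*If (15) holds, every channel has infinitely many stable solutions. If it fails, $\Sigma$ contains all sufficiently large $M$. The latter statement does not require continuity of $U^0$ at the origin.*

*Proof.* Suppose that $\nu_{++}+\nu_{--}>0$ or $\nu_{+-}+\nu_{-+}>0$. Then $A$ or $B$ changes sign for every large $M$, and Lemma 1 applies.

Suppose instead that both sums are non-positive, and take $M$ large. At infinity we have $A,B\gtrsim1$ and $A\lesssim V_C$, while $-a$, $d$ and $|\tilde A|$ are all comparable to $V_C$. Hence $-\mathcal A$ is comparable to $V_C^2/A$, which gives $\mathcal A<0$ and the $A$-part of (N).

If $\nu_{+-}$ or $\nu_{-+}$ is positive, the same argument applies to $b$ and $c$. It gives $\mathcal B<0$ and the $B$-part of (N), so Lemma 3 applies.

The remaining case is (15). Then $A,b,c\gtrsim1$ on the whole half-line for large $M$. It follows that $\mathcal B\gtrsim1$ and $|\tilde B|\le B$, so Lemma 2(ii) applies. The levels are infinite in number by the argument in Theorem 1(b). ∎

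We draw the following conclusions.

- **The value $x=1/2$ does not guarantee stability.** At this value GRD, CJD and MNKD have no normalizable solution with $M>\Delta$ in any channel. Of the four versions with the correct one-body limit, only MW gives a Dirac equation with stable solutions. Its exact range is $0\le x\le1/2$, whatever the quark masses.

- **Many tabulated masses are not eigenvalues.** For the parameters of Ref. [1], $M_x\le\kappa V_0<320$ MeV, and every tabulated Dirac mass exceeds $\max\{\Delta,M_x\}$. The ${}^1S_0$ and ${}^3P_0$ entries involve no neglected mixing, so Theorem 1(c) applies to them directly. All such GRD entries, the MWD entries with $x>0.5$, and the CJD and MNKD entries with $x\le0.5$ correspond to no normalizable solution. They may approximate narrow resonances, but we have not proved this.

- **Vector and tensor mesons are never isolated with a point Coulomb term.** Ref. [1] drops the ${}^3S_1$–${}^3D_1$ and ${}^3P_2$–${}^3F_2$ couplings. In the complete equations the $1^-$ and $2^+$ channels have spectrum $\mathbb R$ in all five versions.

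- **Smoothing the Coulomb term repairs only two versions.** Replace $-\kappa/r$ by $-\kappa/\sqrt{r^2+r_c^2}$. By (2) and Theorem 2, SALD and MWD with $x\le1/2$ then have infinitely many stable solutions in every channel. The other equations still violate (15).

- **Decay at large distances is not sufficient for stability.** The interaction of Ref. [9], with scalar and vector slopes $\beta_S$ and $\beta_V$, has $\nu=(\beta_V+\beta_S,\,\beta_V,\,\beta_V,\,\beta_V-\beta_S)$. Decaying solutions exist at infinity when $\beta_S>\beta_V$. Nevertheless, (15) fails for every $\beta_V>0$.

Two questions are left open. For CJD and MNKD with $x>1/2$, and for the channels of Lemma 4 not covered by Theorem 1(c), we have not excluded exceptional eigenvalues embedded in the continuum. By Theorem 1(a), such eigenvalues cannot be isolated. We have also not treated the nonlocal 3D equations from which the five Dirac equations were derived.
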